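\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\mt}{m_{\mathrm{test}}}
\newcommand{\mc}{m_{\mathrm{cert}}}
\newcommand{\mun}{m_{\mathrm{unif}}}

\title{The sample complexity of the variety hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many samples are needed to decide whether a probability measure on the unit disk of $\R^n$ is close to a real algebraic variety of dimension $k$ and degree $d$. For fixed $n$, tolerance $\epsilon$ and confidence $1-\delta$, the answer has order $(d^n+\log(1/\delta))/(d^2\epsilon)$ for tests that return the variety they find. Other tests can save at most a factor of order $\log(2d)$. We also determine the order of the sample complexity of uniform convergence of the empirical risk, for every fixed $n\neq4$ and for every fixed $d\geq3$. The proofs rest on new bounds for the Hausdorff entropy of the space of varieties.
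\end{abstract}

\maketitle

\section{Introduction}

Lerario, Roos Hoefgeest, Scolamiero and Tamai \cite{LRST} introduced an algebraic version of the problem of testing the manifold hypothesis \cite{FMN}, in which the model may be singular. They solved it with $O(\epsilon^{-2}\log(1/(\epsilon\delta)))$ samples, with constants depending on the dimensions and the degree in an unspecified way. In this paper we look for the optimal number of samples.

We use the formulation of \cite[Section 1.2]{LRST}. Let $D^n\subset\R^n$ be the closed unit disk, and let $0\leq k<n$ and $d\geq1$. The class $\HH(n,k,d)$ consists of the $k$--dimensional sets $V\cap D^n$, where $V$ is the common zero set of any number of real polynomials of degree at most $d$. The \emph{risk} of a set $Z$ for a Borel probability measure $\mu$ on $D^n$ is
\[
\RR(Z,\mu):=\int_{D^n}\dist(x,Z)^2\,\mu(\mathrm dx).
\]
A \emph{test}, possibly randomized, receives $m$ independent samples from $\mu$ and asserts one of the following:
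\begin{enumerate}
\item some $Z\in\HH(n,k,2d)$ has $\RR(Z,\mu)<\frac32\epsilon$;
\item every $Z\in\HH(n,k,d)$ has $\RR(Z,\mu)>\frac12\epsilon$.
\end{enumerate}
For every $\mu$, the assertion must be true with probability at least $1-\delta$. A \emph{certifying} test must accompany answer (1) with a set $Z$, and is then correct only if this $Z$ satisfies (1). Tests based on empirical risk minimization are of this kind. We write $\mt$ and $\mc$ for the least $m$ for which a test, respectively a certifying test, exists.

\begin{theorem}[Sample complexity of the variety hypothesis]\label{thm:test}
For every $n$ there are $c,C>0$ such that, for all $0\leq k<n$, $d\geq1$, $0<\epsilon\leq cd^{-2}$ and $0<\delta\leq\frac14$,
\[
c\,\frac{d^n+\log(1/\delta)}{d^2\epsilon}\leq\mc\leq C\,\frac{d^n+\log(1/\delta)}{d^2\epsilon}
\]
and
\[
c\,\frac{d^n/\log(2d)+\log(1/\delta)}{d^2\epsilon}\leq\mt\leq\mc.
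\]
\end{theorem}

The range of $\epsilon$ is the natural one, since for $\epsilon\geq4nd^{-2}$ no samples are needed. For fixed $n,k,d$, both complexities have order exactly $\epsilon^{-1}\log(1/\delta)$. In the plane, this many samples suffice for all degrees.

\subsection{Uniform convergence of the empirical risk}
Let $\mu_m$ be the empirical measure of the sample. Let $\mun$ be the least $m\geq1$ such that, for every $\mu$,
\[
\mathbb P\Big\{\sup_{Z\in\HH(n,k,d)}|\RR(Z,\mu_m)-\RR(Z,\mu)|>\epsilon\Big\}\leq\delta.
\]
This is the quantity bounded in \cite[Theorem 1.2]{LRST}. We determine its order both as the degree grows and as the ambient dimension grows. Subscripts indicate the parameters on which constants may depend.

\begin{theorem}\label{thm:unif}
Let $0\leq k<n$ and $0<\delta\leq\delta_0$, where $\delta_0>0$ is an absolute constant.
\begin{itemize}
\item[(a)] If $n\neq4$, $d\geq1$ and $0<\epsilon\leq c_nd^{-2}$, then
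\[
\mun\asymp_n\frac{d^{\max\{n-4,0\}}+\log(1/\delta)}{\epsilon^2}.
\]
For $n=4$ the lower bound holds as stated, and the upper bound holds with $\log^2(2d)$ in place of $d^0$.
\item[(b)] If $d\geq3$ and $0<\epsilon\leq c_d$, then
\[
\mun\asymp_d\frac{(n-k)\,n^{d+1}+\log(1/\delta)}{\epsilon^2}.
\]
\end{itemize}
\end{theorem}

The term $(n-k)n^{d+1}$ exceeds the number of coefficients of a complete intersection by a factor of order $n$.

\subsection{Earlier work and remaining questions}
After \cite{LRST}, Tamai \cite{Tamai} gave an effective certifying test for the smaller class of complete intersections with bounded condition number. For fixed $k$, $d$ and condition number, it uses $O(\epsilon^{-2}(n^{d+1}\log(1/\epsilon)+\log(1/\delta)))$ samples. We assume no regularity, and we do not study running time.

For fixed $n,k,d$, the gain in $\epsilon$ comes from known techniques. Semialgebraic families have finite VC dimension (see \cite{GJ,FMNRS} for quantitative forms), which removes $\log(1/\epsilon)$ from the bound on $\mun$. Rates of order $1/\epsilon$ are also familiar for small squared losses \cite{SST}. Our main contribution is the sharp dependence on the geometry, together with the lower bounds. The exponent $n-4$ is the one in the lower bound of Bartlett, Linder and Lugosi \cite{BLL} for quantization with $d^n$ centers; see \cite{kmeans} for recent work on that problem.

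We leave open the factor $\log(2d)$ in the bounds for $\mt$, and the factor $\log^2(2d)$ for $\mun$ when $n=4$. We also do not determine the sharp growth of $\mt$ and $\mc$ in $n$, although Remark~\ref{rem:same} gives an explicit upper bound.

\subsection{Hausdorff entropy of varieties}
For a metric space $\mathcal F$, let $\Ent(\mathcal F,r)$ be the logarithm of the least number of sets of diameter at most $r$ that cover it. Families of compact sets carry the Hausdorff distance, and families of functions carry the uniform distance. In \cite[Theorem 1.5]{LRST} it is shown that $\Ent(\HH(n,k,d),r)=O_{n,k,d}(\log(1/r))$. Our upper bounds come from the following refinement.

\begin{theorem}\label{thm:entropy}
Let $0\leq k<n$ and $d\geq1$.
\begin{itemize}
\item[(a)] For every $\alpha>0$ and $0<t\leq1$, we have $\Ent(\HH(n,k,d),t/d)\leq C_{n,\alpha}\,d^nt^{-\alpha}$.
\item[(b)] For $0<r\leq1$, with an absolute constant $C$,
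\[
\Ent(\HH(n,k,d),r)\leq C\Lambda\log\frac{2d}r,\qquad \Lambda:=n\min\{(n-k)d,\,n\}\binom{n+d}{d}.
\]
\end{itemize}
\end{theorem}

Part (b) follows by counting sign conditions in the space of coefficients. At scale $1/d$ that method gives $d^n\log d$, and most of our work goes into removing the logarithm. We cover some manifolds attached to the variety by small pieces, each very close to an algebraic set of \emph{bounded} degree. We then recover the variety from a homology class of a space glued from these simple sets. We prove (a) for the Dubiner metric of an arbitrary convex body (Theorem~\ref{thm:dubiner}), because Theorem~\ref{thm:unif}(a) needs this generality.

\section{Tools from statistical learning theory}

Constants in this section are absolute. We write $\mu f:=\int f\,\mathrm d\mu$, and throughout the paper $L:=\R^k\times\{0\}\subset\R^n$. The inequalities of Dudley, McDiarmid and Bousquet can be found in \cite{BLM}. The proof of (b) below uses Rudelson's self-bounding argument \cite{Rudelson}.

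\begin{lemma}\label{lem:chain}
Let $\mathcal F$ be a family of continuous functions $D^n\to[0,b]$, let $0<\delta\leq\frac14$, and put
\[
\Gamma:=\int_0^b\sqrt{\Ent(\mathcal F,r)}\,\mathrm dr,\qquad \Theta:=\Gamma^2+b^2\log(1/\delta).
\]
Each of the following holds with probability at least $1-\delta$.
\begin{itemize}
\item[(a)] If $m\geq C\Theta/\epsilon^2$, then $|\mu_mf-\mu f|\leq\epsilon$ for all $f\in\mathcal F$.
\item[(b)] If $0<\gamma\leq1$ and $m\geq C\Theta/(\gamma^2\epsilon)$, then $|\mu_mf^2-\mu f^2|\leq\gamma\max\{\mu f^2,\epsilon\}$ for all $f\in\mathcal F$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Dudley's entropy bound combined with McDiarmid's inequality.

For (b), let $\mathcal F_v:=\{f\in\mathcal F\mid\mu f^2\leq v\}\cup\{0\}$ and $\Delta_v:=\sup_{f\in\mathcal F_v}|\mu_mf^2-\mu f^2|$. For $f,g\in\mathcal F_v$,
\[
\|f^2-g^2\|_{L^2(\mu_m)}\leq2\sqrt{v+\Delta_v}\,\|f-g\|_\infty.
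\]
Symmetrization and Dudley's bound give $\E\Delta_v\leq C(\Gamma+b)\sqrt{(v+\E\Delta_v)/m}$. Hence $\E\Delta_v\leq C\sqrt{v\Theta/m}+C\Theta/m$. The functions $f^2$ are bounded by $b^2$ and have variance at most $b^2v$. By Bousquet's inequality, with probability at least $1-e^{-x}$,
\[
\Delta_v\leq2\E\Delta_v+Cb\sqrt{vx/m}+Cb^2x/m.
\]
Take $v=2^i\epsilon$ and $x=\log(2^{i+1}/\delta)\leq C2^i\log(1/\delta)$ for $i\geq0$. With probability at least $1-\delta$ we get $\Delta_v\leq\gamma v/2$ for all these $v$. Every $f$ lies in one such $\mathcal F_v$ with $v\leq2\max\{\mu f^2,\epsilon\}$.
\end{proof}

Say that points $x^1,\dots,x^K\in D^n$ are \emph{$a$--shattered} if the following holds. For every $S\subset\{1,\dots,K\}$, some $Z_S$ in the Hausdorff closure of $\HH(n,k,d)$ contains $x^i$ for $i\in S$ and satisfies $\dist(x^i,Z_S)^2\geq a$ for $i\notin S$.

\begin{lemma}\label{lem:shatter}
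If $\epsilon,\delta\leq c$, then $\mun\geq c\,\epsilon^{-2}\log(1/\delta)$. If moreover $K\geq2$ points are $a$--shattered and $\epsilon\leq ca$, then $\mun\geq ca^2K/\epsilon^2$.
\end{lemma}

\begin{proof}
Take $Z=L\cap D^n$ and $\mu$ uniform on $\{0,e_n\}$. Then $m\RR(Z,\mu_m)$ is binomial with parameter $\frac12$, so the deviation exceeds $\epsilon$ with probability at least $ce^{-Cm\epsilon^2}$. This proves the first claim.

For the second, let $\mu$ be uniform on the $K$ points. Put $T:=\sum_i|\mu_m\{x^i\}-1/K|$ and $S:=\{i\mid\mu_m\{x^i\}>1/K\}$. Then
\[
(\mu_m-\mu)\big(\dist(\cdot,Z_{S^c})^2-\dist(\cdot,Z_S)^2\big)\geq aT,
\]
so the uniform deviation is at least $aT/2$. The usual binomial estimates give $\E T\geq c\min\{1,\sqrt{K/m}\}$ and $\E T^2\leq\min\{4,K/m\}$. By the Paley--Zygmund inequality, $T\geq c\min\{1,\sqrt{K/m}\}$ with probability at least $c$.
\end{proof}

\section{Hausdorff geometry of the space of varieties}

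\subsection{An explicit entropy bound}
We use the following theorem of Barone and Basu \cite[Theorem 1.1]{BB}. On a real algebraic set of dimension $w$ in $\R^M$, defined in degree at most $d_0$, the sign conditions of $s$ polynomials of degree at most $d_1$, where $d_1\geq2d_0$, have in total at most $C^Md_0^{M-w}(sd_1)^w$ connected components.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(b)]
Put $q:=n-k$ and $N:=\binom{n+d}d$, and identify polynomials with forms of degree $d$ in $n+1$ variables. Let $W\subset\C^{(n+1)N}$ be the set of tuples $p=(p_0,\dots,p_n)$ whose zero set in $\C\mathrm P^n$ has codimension at most $q$. Any system of forms of degree $d$ has the same complex zeros as $n+1$ generic real linear combinations of its members. So every $Z\in\HH(n,k,d)$ equals $\{p=0\}\cap D^n$ for a real $p\in W$.

A projective variety has codimension at most $q$ if and only if it meets every $q$--plane. Hence $W$ is cut out by the resultants $\operatorname{Res}(B\,p\circ A)$, where $A$ and $B^\top$ run over the real $(n+1)\times(q+1)$ matrices. These have degree $d_0=(q+1)d^q$ in $p$.

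If $p\in W$, a top-dimensional component $V$ of its zero set is a component of a complete intersection of at most $q$ forms of degree $d$. These forms depend on at most $qN$ parameters. By Noether normalization, the space of forms of degree $d$ vanishing on $V$ has dimension at most $N-\binom{k+d}d\leq q\binom{n+d-1}{d-1}=qNd/(n+d)$. Each $p_i$ lies in this space, so $\dim W\leq qN(1+d)$. Since also $\dim W\leq(n+1)N$, we get $n\dim W\leq2\Lambda$.

Fix an $r$--net $\mathcal N$ of $D^n$ with at most $(3/r)^n$ points. For $x\in\mathcal N$ and $\lambda\in\R$, consider the following polynomial in $\xi=(y,u)\in\R^n\times\R$:
\[
F_x(\xi):=\sum_{i=1}^{n+1}\xi_i^{2d+4}+\sum_{i=0}^np_i(y)^2+\lambda(|\xi|^2-1)^2+r^{-2}|y-x|^2.
\]
Its minimum $\phi_x(p,\lambda)$ is continuous in $(p,\lambda)$. Let $\chi_x(p,\lambda,a)$ be the resultant of the homogenizations of $\partial_1F_x,\dots,\partial_{n+1}F_x,F_x-a$. It has degree at most $(Cd)^{2n}$. The partial derivatives have no common zero at infinity, so $\chi_x$ vanishes exactly when $a$ is one of the finitely many complex critical values of $F_x$. Consequently the set
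\[
S(p,\lambda,a):=\{x\in\mathcal N\mid\phi_x(p,\lambda)<a\}
\]
is locally constant on the part of $W(\R)\times\R^2$ where no $\chi_x$ vanishes. By \cite{BB}, the logarithm of the number of its values there is at most
\[
CnNq\log(2d)+C(\dim W+2)\,n\log(2d/r)\leq C\Lambda\log(2d/r).
\]

Let $p$ define $Z$. As $T\to\infty$, the number $\phi_x(Tp,T)$ tends to a limit between $r^{-2}\dist(x,Z)^2$ and $r^{-2}\dist(x,Z)^2+1$. For large $T$ and generic $a\in(\frac52,3)$, the set $S(Tp,T,a)$ therefore contains all net points within $r$ of $Z$, and only points within $2r$ of $Z$. So it is at Hausdorff distance at most $2r$ from $Z$. Replacing $r$ by $r/4$ completes the proof.
\end{proof}

\subsection{Local approximation in bounded degree}
In the rest of this section, ``bounded'' and $O(\cdot)$ refer to constants that depend only on $n$, $\alpha$ and the other parameters declared fixed. They never depend on $d$, on the scales, or on the coefficients of the defining equations.

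We work in $\R^n\times\R^e$, with $e$ bounded and variables $(x,v)$. A polynomial is \emph{tame} if it has degree $O(d)$ in $x$ and $O(1)$ in $v$. A \emph{tame $j$--manifold} is a compact $j$--dimensional submanifold $Y$ without boundary, contained in a bounded ball, on which $n+e-j$ tame polynomials vanish with independent differentials. A function on $Y$ is \emph{tame} if it is a quotient of tame polynomials whose denominator has no zero on $Y$. We use three facts.
\begin{itemize}
\item A regular level set of a tame function is a tame manifold.
\item A tame $0$--manifold has $O(d^n)$ points, by the bihomogeneous B\'ezout theorem.
\item If $\Phi:Y\to\R^R$ is a tame embedding, with $R$ bounded, then the orthogonal projector $\Pi_\Phi$ onto the tangent space of $\Phi(Y)$ is tame.
\end{itemize}
For the last one, let $N$ be the Jacobian matrix of the equations of $Y$, and put $T:=\mathrm{Id}-N^\top(NN^\top)^{-1}N$ and $A:=(D\Phi)T$. Then $\Pi_\Phi=A(A^\top A+\mathrm{Id}-T)^{-1}A^\top$.

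The next lemma uses iterated Nash blow-ups. The proof of (a) combines slicing in the style of \cite{YC} with gradient trajectories, which D'Acunto and Kurdyka \cite{DK} used to bound geodesic diameters.

\begin{lemma}\label{lem:nash}
Fix positive integers $M$ and $\ell$. Let $Y$ be a tame $j$--manifold and $\Psi:Y\to\R^M$ a bounded tame map. There is a Riemannian distance $\varrho$ on $Y$, infinite between different components, for which $\Psi$ is $1$--Lipschitz and the following hold.
\begin{itemize}
\item[(a)] For $0<s\leq1$, the manifold $Y$ is covered by $O(d^ns^{-j})$ open balls of radius $s$.
\item[(b)] Let $f$ be a polynomial on $\R^M$ with bounded degree and coefficients. If all derivatives of $f\circ\Psi$ of order less than $\ell$ vanish at $b\in Y$, then $|f(\Psi(y))|=O(\varrho(y,b)^\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Phi_0:=(\Psi,x,v)$ and $\Phi_{i+1}:=(\Phi_i,\Pi_{\Phi_i})$. For $i\leq\ell$ these are bounded tame embeddings. Let $\varrho$ be the length distance induced by $\Phi_\ell$.

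We prove (a), by induction on $j$, for the distance induced by any bounded tame embedding $\Phi=(\phi_1,\dots,\phi_R)$. The case $j=0$ is B\'ezout's theorem. Let $j\geq1$. The functions $|\nabla\phi_l|^2$ are the diagonal entries of $\Pi_\Phi$, so they are tame and sum to $j$. Choose a common regular value $\lambda\in(\frac1{2R},\frac1R)$ of these functions. For each $l$, choose also $O(1/s)$ regular values of $\phi_l$ that meet every interval of length $s$ in its range. All the corresponding level sets together form a family of $O(1/s)$ tame $(j-1)$--manifolds.

Given $y\in Y$, pick $l$ with $|\nabla\phi_l(y)|^2\geq1/R$ and follow $\nabla\phi_l$ at unit speed. Until we reach $\{|\nabla\phi_l|^2=\lambda\}$, the function $\phi_l$ grows at rate at least $(2R)^{-1/2}$. So we meet a member of the family within distance $s\sqrt{2R}$. By induction, $Y$ is covered by $O(d^ns^{-j})$ balls of radius $O(s)$. Rescaling $s$ gives (a).

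For (b), define vector fields $\xi_{i,l}$ on $Y$ by $D\Phi_i(\xi_{i,l})=\Pi_{\Phi_i}e_l$. Put
\[
\mathcal G_0:=\{f\circ\Psi\},\qquad\mathcal G_{i+1}:=\{\xi_{i,l}\,g\mid g\in\mathcal G_i,\ l\text{ arbitrary}\}.
\]
By the chain rule, each $g\in\mathcal G_i$ with $i\leq\ell$ is a polynomial in $\Phi_i$ with bounded degree and coefficients. It is therefore bounded. If $i<\ell$, it also vanishes at $b$. A unit tangent vector $w$ can be written as $\sum_lc_l\xi_{i,l}$, where $(c_l)=D\Phi_i(w)$ has norm at most $1$. Hence $|g'|\leq\sum_l|\xi_{i,l}\,g|$ along every unit speed path. Integrating from $b$, descending induction on $i$ gives $|g(y)|=O(\varrho(y,b)^{\ell-i})$ for $g\in\mathcal G_i$.
\end{proof}

These balls may overlap heavily. We correct this with the random exponential shifts of Miller, Peng and Xu \cite{MPX}.

\begin{lemma}\label{lem:nerve}
Suppose that a metric space is covered by $K\geq1$ open balls $B(b,s)$. Then it has an open cover by sets $U_b\subset B(b,15s\log(2K))$ whose nerve has at most $16K$ simplices.
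\end{lemma}

\begin{proof}
Let $\eta_b$ be independent exponential variables of mean $12s$. Put $w_b:=\eta_b-\varrho(\cdot,b)$, $w:=\max_bw_b$ and $U_b:=\{w_b>w-s\}$. These sets form an open cover. Since $w>-s$, we have $U_b\subset B(b,\eta_b+2s)$.

If $U_{b'}$ meets $B(b,s)$, then $w_{b'}(b)>w(b)-3s$. Let $N_b$ be the number of $b'$ satisfying this inequality. The nerve has at most $\sum_b2^{N_b}$ simplices. Condition on the $(i+1)$-st largest of the numbers $w_{b'}(b)$ and on the set of indices of the $i$ larger ones. By lack of memory, each of these exceeds it by at least $3s$ with probability at least $e^{-1/4}\geq\frac34$, independently. Thus $\mathbb P\{N_b>i\}\leq4^{-i}$ and $\E2^{N_b}\leq4$. So with positive probability both $\sum_b2^{N_b}\leq16K$ and $\max_b\eta_b\leq12s\log(2K)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Fix $q,r\geq1$ and a box in $\R^q$. Let $f$ be a polynomial of degree at most $r$ whose largest coefficient has absolute value $1$. For $0<h\leq1$, at most $O(h^{1-q})$ points of $h\Z^q$ in the box satisfy $|f|<(ch^r)^q$, where $c>0$ depends only on the fixed data.
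\end{lemma}

\begin{proof}
For $q=1$, Lagrange interpolation shows that there are at most $r$ such points. In general write $f=\sum_if_i(y')y_q^i$, and pick an $f_i$ containing a coefficient of absolute value $1$. By induction, $|f_i(y')|\geq(ch^r)^{q-1}$ except at $O(h^{2-q})$ lattice points $y'$. Each exceptional $y'$ contributes $O(1/h)$ points. Each other $y'$ contributes at most $r$, by the case $q=1$.
\end{proof}

\subsection{Recovering a variety from a homology class}
The next proposition is the core of the paper. The map $F$ plays the role of a system of local coordinates on each region $O_a$. The use of auxiliary polynomials of large fixed degree goes back to Bombieri and Pila \cite{BP}, and that of maps to economical nerves to Gromov \cite{Gromov}.

\begin{proposition}\label{prop:core}
Fix $n$, $B\geq1$ and $\alpha>0$. Let $F=(F_0,\dots,F_{n+1}):\R^n\to\R^{n+2}$ be a polynomial map of degree at most $Bd$, with $|F|\leq B$ on an open set $O$. Let $\{O_a\}$ be a family of at most $Bd^n$ disjoint open subsets of $O$, with $F_0\leq\frac18$ on $O\cap\partial O_a$.

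For $0<t\leq1$, the members of $\HH(n,k,d)$ contained in $O$ can be divided into $\exp(O(d^nt^{-\alpha}))$ classes with the following property. If $Z,Z'$ are in the same class and $x\in Z\cap O_a$ has $F_0(x)\geq\frac12$, then $|F(x)-F(x')|\leq t$ for some $x'\in Z'\cap O_a$.
\end{proposition}

\begin{proof}
It suffices to obtain $|F(x)-F(x')|=O(t)$ when $1/t$ is a large integer. Put $M:=n+3$. Fix integers $\kappa>4M^2n/\alpha$ and $r>n!\,\kappa^n$, and set
\[
\ell:=\kappa r,\qquad h:=t^{2M},\qquad\tau:=h^{rM},\qquad s:=t^{4M^2/\kappa}.
\]
Then $s^{\ell/2}=\tau$ and $s^{-n}\log(1/t)=O(t^{-\alpha})$.

\smallskip\noindent\emph{Step 1: smoothing and polar manifolds.}
Let $Z$ be defined by polynomials $p_i$. Put
\[
Q:=\sum_ip_i^2+\eta(|x|^2-1)-\eta',\qquad X:=\{Q=0\},
\]
with $\eta'\in(0,\eta^2)$ chosen so that $0$ is a regular value. We have $Q<0$ on $Z$, and $\{Q\leq0\}$ tends to $Z$ as $\eta\to0$. Since $Z$ has empty interior, $X$ also tends to $Z$. Take $\eta$ so small that each point of $X$ or $Z$ is joined to the other set by a segment in $O$ on which $F$ varies by at most $t$.

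Let $G$ be $F$ plus a small generic affine map, with $|G-F|\leq t$ on $X$. For each $I\subset\{0,\dots,n+1\}$ with $j:=|I|<n$, fix an index $l\notin I$ and put
\[
Y_I^\circ:=\Big\{(x,\lambda)\in X\times S^{j+1}\ \Big|\ \lambda_*\nabla Q(x)+\sum_{i\in I\cup\{l\}}\lambda_i\nabla G_i(x)=0\Big\}.
\]
Since $\nabla Q\neq0$, the $\lambda_i$ with $i\in I\cup\{l\}$ do not all vanish. By parametric transversality in the linear part of $G$, the $n+2$ equations of $Y_I^\circ$ are regular. So $Y_I^\circ$ is a tame $j$--manifold, oriented by its equations. By Sard's theorem applied to the constant part of $G$, we may also assume the following:
\begin{itemize}
\item every point of $h\Z^I$ is a regular value of $G_I:=(G_i)_{i\in I}$ on $Y_I^\circ$;
\item no point of $G(X)$ has $n$ coordinates in $h\Z$.
\end{itemize}

Let $J$ be the Jacobian determinant of the $n+2$ equations together with $G_I$. Up to a fixed sign, $\operatorname{sign}J$ is the local degree of $G_I$ on $Y_I^\circ$. Define $u:Y_I^\circ\to(-1,1)$ by
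\[
(1-u^2)J=\eta''u,\qquad\eta''>0.
\]
Then $u$ has the sign of $J$. The derivative of this equation in $u$ is $-2uJ-\eta''<0$, so the graph $Y_I$ of $u$ is a tame $j$--manifold. Take $\eta''$ so small that
\begin{equation}\label{eq:u}
|u|>\tfrac12\quad\text{on the finite set }\{G_I\in h\Z^I\}\subset Y_I.
\end{equation}
Put $\Psi:=(G,u):Y_I\to\R^M$. It takes values in the box $\mathcal B:=[-B-1,B+1]^M$. The coordinate $u$ will keep sheets of opposite orientation apart.

\smallskip\noindent\emph{Step 2: records.}
By Lemma~\ref{lem:nash}, all the $Y_I$ together are covered by at most $K$ balls of radius $s$, where $d^n\leq K=O(d^ns^{-n})$. Given $a$, call a point of $Y_I$ \emph{relevant} if $x\in O_a$ and $G_0\geq\frac14$. Let $K_a$ be the number of balls containing a relevant point. We have $G_0<\frac15$ on $X\cap\partial O_a$, so the relevant points form a compact set. The balls containing them are connected and satisfy $G_0>\frac15$, so they lie over $O_a$. Therefore $\sum_aK_a\leq K$.

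A shift $\theta\in(h\Z/t\Z)^M$ defines a cubical grid $\theta+t\Z^M$ in $\R^M$ and, forgetting $u$, a grid in $\R^{n+2}$. A \emph{record} for $a$ consists of $\theta$ and the set of closed grid cubes of $\R^{n+2}$ that lie in $\{y_0>\frac14\}$ and meet $G(X\cap O_a)$. We will prove the following.

\smallskip\noindent\textbf{Claim.} \emph{For a suitable $\theta$, the record belongs to a list of length $t^{-O(K_a+1)}$ that depends on $Z$ only through $K_a$.}

\smallskip
The claim implies the proposition. There are $2^{O(K)}$ possible vectors $(K_a)$, and hence $t^{-O(K)}=\exp(O(d^nt^{-\alpha}))$ possible families of records. Suppose that $Z$ and $Z'$ have the same records, and let $x$ be as in the statement. Pass from $x$ to a nearby point of $X$, then to a point of $X'\cap O_a$ whose image lies in the same cube, and then to a nearby point $x'\in Z'$. The value of $F$ changes by $O(t)$. The two segments used stay in $O_a$, because $F_0>\frac18$ on them.

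If $K_a\geq t^{-M}$ the claim is trivial, since only $O(t^{-M})$ cubes can occur. So assume $K_a<t^{-M}$.

\smallskip\noindent\emph{Step 3: plates.}
For each $I$, apply Lemma~\ref{lem:nerve} to the union of the balls in $Y_I$ that contain relevant points. We get open sets $U_b\subset B(b,\sqrt s)$ lying over $O_a$, because $15s\log(2t^{-M})\leq\sqrt s$.

Let $A$ be a set of $j+1$ coordinates of $\R^M$. The polynomials of degree at most $r$ in these coordinates form a space of dimension at least $r^{j+1}/(j+1)!>\ell^j$. The vanishing of all derivatives of order less than $\ell$ at $b\in Y_I$ imposes at most $\ell^j$ linear conditions. So some nonzero $f_{b,A}$ in this space satisfies the hypothesis of Lemma~\ref{lem:nash}(b). Normalize its largest coefficient to have absolute value $1$, and then round all coefficients to $\tau\Z$. Since $s^{\ell/2}=\tau$,
\[
\Psi(U_b)\subset P_b:=\{y\in\mathcal B\mid|f_{b,A}(y)|\leq C\tau\text{ for all }A\}.
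\]
There are $t^{-O(1)}$ possibilities for each \emph{plate} $P_b$.

Choose $\theta$ uniformly at random. We have $C\tau<(ch^r)^{j+1}$, since $j+1<M$. By Lemma~\ref{lem:lattice}, the probability that some point of $P_b$ has $j+1$ coordinates on the grid is $O(h^{-j}(h/t)^{j+1})=O(ht^{-n})$. There are fewer than $t^{-M}$ plates, and $ht^{-n-M}=t^3$. So we can fix $\theta$ such that, for every $I$,
\begin{equation}\label{eq:miss}
\text{no point of a plate of $Y_I$ has $j+1$ coordinates on the grid.}
\end{equation}

\smallskip\noindent\emph{Step 4: homology.}
Fix $I$. Define $\Psi_a:Y_I\to\R^M$ from $\Psi$ by replacing $G_0$ with $\min\{G_0,\frac15\}$ when $x\notin O_a$. This map is continuous. Let $U_\infty$ be the set of points that are not relevant, and put $P_\infty:=\{y_0\leq\frac14\}$. Allowing $b=\infty$, the $U_b$ form an open cover of $Y_I$ with $\Psi_a(U_b)\subset P_b$. Its nerve $\mathcal K$ has $O(K_a+1)$ simplices. Using barycentric coordinates $\omega_b$ on $|\mathcal K|$, put
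\[
\mathcal X:=\{(y,\omega)\in\R^M\times|\mathcal K|\ \mid\ y\in P_b\text{ whenever }\omega_b>0\}.
\]
A partition of unity lifts $\Psi_a$ to a map $Y_I\to\mathcal X$. Let $\zeta\in H_j(\mathcal X;\mathbb Q)$ be the image of the fundamental class.

There are $t^{-O(K_a+1)}$ possibilities for $\mathcal X$. Indeed, list the simplices of $\mathcal K$ by increasing dimension. Each is a vertex, or an earlier simplex with one vertex added, which leaves $O(t^{-2M})$ choices at each step. The plates were counted above.

The open sets $\{\omega_b>0\}$ cover $\mathcal X$. Their intersection over $b\in\sigma$ is empty unless $\sigma\in\mathcal K$. In that case it deformation retracts onto a copy of $\bigcap_{b\in\sigma}P_b$, by moving $\omega$ linearly to the barycenter of $\sigma$. The Mayer--Vietoris spectral sequence gives
\begin{equation}\label{eq:betti}
\dim H_j(\mathcal X)\leq\sum_{\sigma\in\mathcal K,\ \dim\sigma\leq j}\dim H_{j-\dim\sigma}\Big(\bigcap_{b\in\sigma}P_b\Big)=O(K_a+1).
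\end{equation}
Here we used that sets defined by boundedly many inequalities of bounded degree have bounded Betti numbers \cite[Chapter 7]{BPR}.

A \emph{face of type $I$} is an $(M-j)$--dimensional face $E$ of the grid of $\R^M$ on which the coordinates in $I$ are constant, which meets $\mathcal B$, and which lies in $\{y_0>\frac14\}$. Say that $E$ is \emph{hit} if it meets $\Psi_a(Y_I)$. By \eqref{eq:miss}, its boundary misses every $P_b$, and it clearly misses $P_\infty$. So $\mathcal X$ projects into $\R^M\setminus\partial E$. The intersection number with $E$ then defines a linear form $\iota_E$ on $H_j(\mathcal X)$, which depends only on $\mathcal X$ and $E$.

The number $\iota_E(\zeta)$ is the signed count of the points of $\Psi_a^{-1}(E)$. These intersections are transverse, and up to a fixed sign each has the sign of $u$. By \eqref{eq:u}, and since $u$ varies by $t$ on $E$, all the signs agree. Hence
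\[
E\text{ is hit}\iff\iota_E(\zeta)\neq0.
\]
The set of faces with $\iota_E(\zeta)=0$ is determined by any maximal linearly independent subfamily of the corresponding forms. There are $O(t^{-M})$ faces. By \eqref{eq:betti}, given $\theta$ and $\mathcal X$, there are therefore $t^{-O(K_a+1)}$ possibilities for the set of hit faces of type $I$.

\smallskip\noindent\emph{Step 5: the hit faces determine the record.}
We show that a grid cube of $\R^{n+2}$ in $\{y_0>\frac14\}$ meets $G(X\cap O_a)$ if and only if it contains the projection of a hit face of some type. The ``if'' part is clear. Conversely, take a face $E'$ of the cube that meets $G(X\cap O_a)$ and has least dimension. Let $I$ be its set of constant coordinates. By Step 1, $|I|<n$. The set $X\cap O_a\cap G^{-1}(E')$ is compact, and it is mapped into the relative interior of $E'$. At a maximum of $G_l$ on this set, the Lagrange multiplier rule gives a relevant point of $Y_I$. Its image lies in a face of type $I$ that projects onto $E'$.

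There are boundedly many $I$ and $t^{-O(1)}$ shifts, so the claim follows.
\end{proof}

\subsection{Entropy in the Dubiner metric}
For a convex body $\Omega\subset\R^{n+1}$, put
\[
\rho(z,z'):=\max\big\{|\sqrt{g(z)}-\sqrt{g(z')}|\ \big|\ g:\Omega\to[0,1]\text{ affine}\big\}.
\]
This metric is affinely invariant. When $\Omega$ is in John position, it is equivalent to the Dubiner metric used by Dai and Prymak, with constants depending only on $n$. Their results \cite[Theorems 2.1--2.3]{DP} thus give the following, again with constants depending only on $n$.
\begin{itemize}
\item[(D1)] Every polynomial $\varphi$ of degree at most $d$ satisfies $|\varphi(z)-\varphi(z')|\leq Cd\rho(z,z')\max_\Omega|\varphi|$ on $\Omega$.
\item[(D2)] For each $a\in\Omega$ there is a polynomial $\varphi_a$ of degree at most $d$ with $\varphi_a(a)=1$ and $0\leq\varphi_a(z)\leq C\exp(-c\sqrt{d\rho(a,z)})$ on $\Omega$.
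\item[(D3)] Lebesgue measure is doubling for $\rho$. In particular, for $T\geq1$, an $r$--separated subset of a ball of radius $Tr$ has at most $CT^C$ points.
\end{itemize}
We lift $\R^n$ to a paraboloid by $\pi(x):=(x,|x|^2)$.

\begin{theorem}\label{thm:dubiner}
Let $\Omega\subset\R^{n+1}$ be any convex body, let $\alpha>0$ and $0<t\leq1$. Consider the sets $\pi(Z)\subset\operatorname{int}\Omega$ with $Z\in\HH(n,k,d)$. For the Hausdorff distance of $\rho$, their entropy at scale $t/d$ is at most $C_{n,\alpha}d^nt^{-\alpha}$.
\end{theorem}

\begin{proof}
We may assume that $t$ is small. Let $\mathcal A$ be a maximal $(c_0/d)$--separated subset of $\Omega\cap\pi(\R^n)$. By (D1) and (D2), we can choose $c_0\leq1$ so that $\varphi_a\geq\frac12$ within distance $c_0/d$ of $a$. For $a\in\mathcal A$, define a norm on linear forms by
\[
\|\lambda\|_a:=\max_{z\in\Omega}\frac{|\lambda(z-a)|}{(1+d\rho(a,z))^2}.
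\]
Let $\lambda_{a,1},\dots,\lambda_{a,n+1}$ be an Auerbach basis: its vectors have norm $1$, and the coordinates of any $\lambda$ are at most $\|\lambda\|_a$ in absolute value. Put
\[
F^a(z):=\varphi_a(z)\,\big(1,\lambda_{a,1}(z-a),\dots,\lambda_{a,n+1}(z-a)\big).
\]
By (D2) and (D3), with $T:=C\log^2(1/t)$, every $z\in\Omega$ satisfies
\begin{equation}\label{eq:tail}
\sum_{a\in\mathcal A}|F^a(z)|=O(1),\qquad\sum_{a\in\mathcal A,\ \rho(a,z)\geq T/d}|F^a(z)|\leq t.
\end{equation}
By (D3) and greedy coloring, $\mathcal A$ splits into $O(T^C)$ subsets that are $(2T/d)$--separated.

Let $\mathcal A'$ be one of them. By \eqref{eq:tail}, the matrix $(\varphi_a(a'))_{a,a'\in\mathcal A'}$ is strictly diagonally dominant. As in \cite{DP}, this bounds its size: the polynomials $\varphi_a\circ\pi$ are linearly independent, so $|\mathcal A'|\leq\binom{n+2d}n=O(d^n)$. Put
\[
F:=\sum_{a\in\mathcal A'}F^a\circ\pi,\qquad O:=\pi^{-1}(\operatorname{int}\Omega),\qquad O_a:=\{x\in O\mid\rho(a,\pi(x))<T/d\}.
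\]
By \eqref{eq:tail}, we have $|F|\leq t$ on $O\cap\partial O_a$ and $|F-F^a\circ\pi|\leq t$ on $O_a$. So Proposition~\ref{prop:core} applies, with $B$ depending only on $n$. The common refinement of the partitions obtained for all $\mathcal A'$ has $\exp(O(T^Cd^nt^{-\alpha}))$ classes.

Let $Z,Z'$ be in one class, and let $z\in\pi(Z)$. Choose $a\in\mathcal A$ with $\rho(a,z)\leq c_0/d$. All the peak polynomials are nonnegative on $\Omega$ and $\varphi_a(z)\geq\frac12$. So the proposition gives $z'\in\pi(Z')$ with $|F^a(z)-F^a(z')|\leq3t$. Dividing by the first coordinates, we get
\[
\sigma:=\sum_i|\lambda_{a,i}(z-z')|=O(t).
\]
Let $g:\Omega\to[0,1]$ be affine, and put $\beta:=\sqrt{g(z)}+2/d\geq\sqrt{g(a)}+1/d$. For every $z''\in\Omega$,
\[
|g(z'')-g(a)|\leq\rho(a,z'')\big(2\sqrt{g(a)}+\rho(a,z'')\big)\leq\frac{2\beta}d\,(1+d\rho(a,z''))^2.
\]
So the linear part of $g$ has norm at most $2\beta/d$. With $\Delta:=|\sqrt{g(z)}-\sqrt{g(z')}|$, it follows that
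\[
\Delta\max\{\Delta,\sqrt{g(z)}\}\leq|g(z)-g(z')|\leq2\beta\sigma/d.
\]
If $\sqrt{g(z)}\geq1/d$, this gives $\Delta\leq6\sigma/d$. Otherwise it gives $\Delta^2\leq6\sigma/d^2$. Thus $\rho(z,z')=O(\sqrt t/d)$, and each class has diameter $O(\sqrt t/d)$. Since $\alpha$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}(a)]
Take for $\Omega$ the ball of radius $2$ about the origin. On it, $|z-z'|\leq8\rho(z,z')$.
\end{proof}

\begin{corollary}\label{cor:loss}
Let $\mathcal L:=\{\dist(\cdot,Z)^2\mid Z\in\HH(n,k,d)\}$, viewed as functions on $D^n$. For $0<r\leq4$ and $0<t\leq1$,
\[
\Ent(\mathcal L,r)\leq C_nr^{-n/2},\qquad\Ent(\mathcal L,t/d^2)\leq C_nd^n/t.
\]
\end{corollary}

\begin{proof}
We have $\dist(x,Z)^2=|x|^2+\min_{z\in\pi(Z)}\langle(-2x,1),z\rangle$. This depends only on the convex hull of $\pi(Z)$, in a Lipschitz way. By Bronshtein's theorem \cite{Bronshtein}, the compact convex subsets of a fixed ball of $\R^{n+1}$ have entropy $O(r^{-n/2})$ at scale $r$. The first bound follows.

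For the second, divide the convex hulls into $\exp(O(d^n))$ classes of diameter at most $d^{-2}$. Fix a class, and let $\Omega$ be the closed $2d^{-2}$--neighborhood of one member. Every member lies in $\operatorname{int}\Omega$ and is within Hausdorff distance $3d^{-2}$ of $\Omega$. For $x\in D^n$, let $g_x$ be $\langle(-2x,1),\cdot\rangle$ minus its minimum on $\Omega$. Then $0\leq g_x\leq C$ on $\Omega$, and $\min_{\pi(Z)}g_x=O(d^{-2})$ for $Z$ in the class. If $\pi(Z)$ and $\pi(Z')$ are $(t/d)$--close for $\rho$, the square roots of these minima differ by $O(t/d)$. So the minima themselves differ by $O(t/d^2)$. Now apply Theorem~\ref{thm:dubiner} with $\alpha=1$.
\end{proof}

\section{Consequences for the variety hypothesis}

\subsection{The test}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:test}]
Let $S:=\{2i/d\mid i\in\Z,\ |i|<d/2\}$, a set with at most $d$ elements. The grid $S^n$ is defined by equations of degree at most $d$. Taking products of equations, we see that
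\[
Z^+:=Z\cup(S^n\cap D^n)\in\HH(n,k,2d)\qquad\text{for }Z\in\HH(n,k,d).
\]
Rounding coordinates towards zero shows that $\dist(\cdot,Z^+)\leq b:=2\sqrt n/d$ on $D^n$. In particular, no samples are needed when $\epsilon\geq b^2$.

The test is the following. If some $Z\in\HH(n,k,d)$ has $\RR(Z^+,\mu_m)<\epsilon$, answer (1) and return $Z^+$. Otherwise answer (2). As in \cite[Section 1.5]{LRST}, this is a semialgebraic decision problem.

The map $Z\mapsto\dist(\cdot,Z^+)$ is $1$--Lipschitz. By Theorem~\ref{thm:entropy}(a) with $\alpha=1$, these functions have $\Gamma\leq C_nd^{n/2-1}$. Apply Lemma~\ref{lem:chain}(b) with $\gamma=\frac14$. For $m\geq C_n(d^{n-2}+d^{-2}\log(1/\delta))/\epsilon$, with probability at least $1-\delta$,
\[
|\RR(Z^+,\mu_m)-\RR(Z^+,\mu)|\leq\tfrac14\max\{\RR(Z^+,\mu),\epsilon\}\quad\text{for all }Z\in\HH(n,k,d).
\]
On this event, a returned set has risk less than $\frac43\epsilon$. Also, if $\RR(Z,\mu)\leq\frac12\epsilon$ for some $Z$, then $\RR(Z^+,\mu_m)\leq\frac34\epsilon$, and the test does not answer (2).
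\end{proof}

\begin{remark}\label{rem:same}
The doubling of the degree can be avoided. Apply Lemma~\ref{lem:chain}(b) to the functions $\dist(\cdot,Z)$, with $b=2$ and with $\gamma/2$ in place of $\gamma$. This gives a certifying test with the same degree $d$ in (1) and (2), and with thresholds $(1\pm\gamma)\epsilon$, as soon as
\[
m\geq C\,\frac{\Gamma^2+\log(1/\delta)}{\gamma^2\epsilon}.
\]
By Theorem~\ref{thm:entropy}(b), we have $\Gamma^2\leq C\Lambda\log(2d)$ with an absolute constant. For $n\geq3$ we also have $\Gamma^2\leq C_nd^{n-2}$, by Theorem~\ref{thm:entropy}(a) and the trivial entropy bound $C_nr^{-n}$ for $r\geq1/d$.
\end{remark}

\subsection{Lower bounds for testing}

\begin{lemma}\label{lem:interp}
Let $d\geq2$. If a finite set $S\subset D^n$ imposes independent conditions on the polynomials of degree at most $d-2$, then $(L\cap D^n)\cup S\in\HH(n,k,d)$. This holds almost surely for a set of at most $\binom{n+d-2}n$ independent uniform points.
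\end{lemma}

\begin{proof}
We may assume that $S=\{x^i\}$ is nonempty. Choose polynomials $f_i$ of degree at most $d-2$ with $f_i(x^j)=\delta_{ij}$. After changing $f_1$, we may assume $\sum_if_i=1$. Then the equations $f_i(x)(x-x^i)=0$ define $S$. Multiply them by the linear equations of $L$. The last statement holds because a nonzero polynomial vanishes only on a null set.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:test}]
Let $\nu$ be the uniform probability measure on $D^n$. By Wongkew's theorem \cite{Wongkew}, for $r\leq1/d$, the $r$--neighborhood of the zero set of a nonzero polynomial of degree at most $2d$ has $\nu$--measure at most $C_ndr$. Since $k<n$, there is therefore $a=c_nd^{-2}$ with
\begin{equation}\label{eq:tube}
\nu\{x\mid\dist(x,Z)^2\geq a\}\geq0.9\qquad\text{for all }Z\in\HH(n,k,2d).
\end{equation}
Put $w:=6\epsilon/a$. By the assumption on $\epsilon$, we may suppose $w\leq0.01$.

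\smallskip\noindent\emph{The confidence term.}
For the point mass $\delta_0$, assertion (2) is false. For $(1-w)\delta_0+w\nu$, assertion (1) is false by \eqref{eq:tube}. Considering the sample in which every point is $0$, we get $(1-w)^m(1-\delta)\leq\delta$. Thus $\mt\geq c\log(1/\delta)/w$.

This proves both lower bounds when $d$ is bounded in terms of $n$. So we assume that $K:=\binom{n+d-2}n\asymp_nd^n$ is large.

\smallskip\noindent\emph{Certifying tests.}
Draw $z^1,\dots,z^K$ independently from $\nu$, and put $\mu:=(1-w)\delta_0+\frac wK\sum_i\delta_{z^i}$. By Lemma~\ref{lem:interp}, assertion (2) is almost surely false. Suppose $m\leq K/(20w)$. With probability at least $0.9$, at least $K/2$ of the $z^i$ do not occur in the sample. Given the sample and the output of the test, these unseen points are independent with law $\nu$. By \eqref{eq:tube} and Markov's inequality, with probability at least $0.8$ at least half of them are at squared distance at least $a$ from the returned set. Its risk is then at least $wa/4=\frac32\epsilon$. So the test fails with probability at least $0.72$ for some $\mu$. Hence $\mc>K/(20w)$.

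\smallskip\noindent\emph{Arbitrary tests.}
We use the moment matching method developed for support size estimation \cite{VV,WY}. Put $\ell:=\lceil\log K\rceil$ and $\xi:=1/(4\ell^2)$. By A.~A.~Markov's inequality $\|P'\|_{[0,1]}\leq2\ell^2\|P\|_{[0,1]}$, every polynomial $P$ of degree at most $\ell$ satisfies $|P(0)|\leq2\|P\|_{[\xi,1]}$. By the Hahn--Banach theorem, evaluation at $0$ on these polynomials is represented by a signed measure $\sigma$ on $[\xi,1]$ of total variation at most $2$. Normalizing $\sigma_+$ and $\delta_0+\sigma_-$, we get probability measures $\sigma_0,\sigma_1$ with the same moments up to order $\ell$. They satisfy $\sigma_0\{0\}=0$ and $\sigma_1\{0\}\geq\frac23$.

Put $\beta:=400\ell^2/K$ and $T:=\ell/(20\beta)=K/(8000\ell)$. For $i=0,1$, take a Poisson process of points $(z,u)\in D^n\times[\xi,1]$ with intensity $\nu(\mathrm dz)\sigma_i(\mathrm du)/(\beta u)$. Define the random measure
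\[
\nu_i:=\sigma_i\{0\}\,\nu+\sum_{(z,u)}\beta u\,\delta_z,
\]
whose expected mass is $1$. Let $\mu^i$ be the normalization of $\delta_0+w\nu_i$.

The expected number of atoms of $\nu_0$ is at most $1/(\beta\xi)=K/100$. So with probability at least $0.99$, assertion (2) is false for $\mu^0$, by Lemma~\ref{lem:interp}. With probability at least $0.99$, the measure $\delta_0+w\nu_1$ has mass at most $2$. In that case \eqref{eq:tube} gives $\RR(Z,\mu^1)\geq0.3wa>\frac32\epsilon$ for all $Z\in\HH(n,k,2d)$, and assertion (1) is false for $\mu^1$.

Now observe a Poisson process with intensity $(T/w)(\delta_0+w\nu_i)$. With probability at least $0.99$ it has at least $T/(2w)$ points. Given $\nu_i$ and their number, these points, in random order, are independent with law $\mu^i$. A test with $m\leq T/(2w)$ would therefore answer (1) with probability at least $0.73$ when $i=0$, and at most $0.27$ when $i=1$.

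On the other hand, the two observations have almost the same law. The number of points at the origin is independent of the rest and has the same law in both cases. For $j\geq1$, count the other locations that are observed exactly $j$ times. These counts are independent Poisson variables with means
\[
\lambda_{i,j}=T\int e^{-T\beta u}\,\frac{(T\beta u)^{j-1}}{j!}\,\sigma_i(\mathrm du),
\]
where the atom at $u=0$ accounts for the continuous part of $\nu_i$. Given the counts, the locations are independent with law $\nu$. Expand in powers of $u$ and use the matching moments. The total variation distance is then at most
\[
\sum_j|\lambda_{0,j}-\lambda_{1,j}|\leq T\sum_{l>\ell}\frac{(2T\beta)^l}{l!}\leq T\sum_{l>\ell}\Big(\frac e{10}\Big)^l\leq Te^{-\ell}<0.01.
\]
This is a contradiction. Hence $\mt>T/(2w)\geq c_nd^{n-2}/(\epsilon\log(2d))$.
\end{proof}

\subsection{Uniform convergence}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(a)]
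Apply Lemma~\ref{lem:chain}(a) to $\mathcal L$, with $b=4$. By Corollary~\ref{cor:loss},
\[
\Gamma\leq C_nd^{n/2-2}+C_n\int_{d^{-2}}^4r^{-n/4}\,\mathrm dr.
\]
This is $O_n(1)$ for $n\leq3$, $O(\log(2d))$ for $n=4$, and $O_n(d^{n/2-2})$ for $n\geq5$. The upper bounds follow.

For the lower bound, the first part of Lemma~\ref{lem:shatter} suffices unless $n\geq5$ and $d\geq n+2$. In that case put $q:=\lfloor(d-2)/n\rfloor+1$. Take a product grid of $q^n$ points with spacing $1/(2q\sqrt n)$ in $[\frac1{2\sqrt n},\frac1{\sqrt n}]^n$. It imposes independent conditions in degree $n(q-1)\leq d-2$, and it lies at distance at least $1/(2\sqrt n)$ from $L$. By Lemma~\ref{lem:interp}, it is $a$--shattered with $a=1/(4nq^2)$. Since $a^2q^n\asymp_nd^{n-4}$, Lemma~\ref{lem:shatter} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}(b)]
The map $Z\mapsto\dist(\cdot,Z)^2$ is $4$--Lipschitz. By Theorem~\ref{thm:entropy}(b), the family $\mathcal L$ has $\Gamma^2\leq C\Lambda\log(2d)\leq C_d(n-k)n^{d+1}$. This gives the upper bound.

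For the lower bound we may assume $n\geq2(d+4)$, by the first part of Lemma~\ref{lem:shatter}. We store of the order of $n$ bits in each coefficient, adapting the bit extraction technique for neural networks \cite{BMM}. Put $q:=\lfloor n/(d+4)\rfloor$ and $q_1:=\min\{q,n-k\}$. Divide the coordinates of $\R^n$ into blocks
\[
v^1\in\R^{q_1},\qquad v^2,\dots,v^{d+2},y,b\in\R^q,
\]
and a remaining block $w$, in such a way that $v^1=0$ on $L$. Let $\sigma:=\sum_iv^1_i$. Given a subset $S$ of $\mathcal I:=\{1,\dots,q_1\}\times\{1,\dots,q\}^{d+1}$, put
\[
A_{i_1\dots i_{d+1}}:=\sum_{j:\,(i_1,\dots,i_{d+1},j)\in S}2^j.
\]
Consider the following equations, all of degree at most $d$.
\begin{itemize}
\item[(i)] $v^1_iv^1_j=\delta_{ij}v^1_i$ for all $i,j$, and $(1-\sigma)x_i=0$ for $i>k$.
\item[(ii)] $\sigma y_l=\sum_{i_1,\dots,i_d}A_{i_1\dots i_dl}\,v^1_{i_1}\cdots v^d_{i_d}$ for all $l$.
\item[(iii)] The products of $\sigma$ with the linear and quadratic equations which say that $v^2,\dots,v^{d+2}$ are standard basis vectors and that
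\[
w=0,\qquad b_j^2=b_j,\qquad\sum_j2^jb_j=\langle y,v^{d+1}\rangle,\qquad\langle b,v^{d+2}\rangle=1.
\]
\end{itemize}
By (i), $v^1$ is zero or a standard basis vector. The solutions with $v^1=0$ form $L$. For the other solutions, $v=(e_{i_1},\dots,e_{i_{d+2}})$ for some $i\in\mathcal I$. Then (ii) determines $y$, and (iii) forces $b$ to be the vector of binary digits of $A_{i_1\dots i_{d+1}}$. The last equation holds exactly when $i\in S$. So the variety consists of $L$ and one point for each $i\in S$.

Scale the blocks $v$ by $1/(2\sqrt{d+2})$ and the blocks $y,b$ by a factor tending to $0$. This preserves $L$ and the degree. In the limit we see that the points with
\[
v=\frac{(e_{i_1},\dots,e_{i_{d+2}})}{2\sqrt{d+2}},\qquad y=b=0,\qquad w=0,\qquad i\in\mathcal I,
\]
are $a$--shattered with $a=1/(4(d+2))$. There are $q_1q^{d+1}\asymp_d(n-k)n^{d+1}$ of them, and Lemma~\ref{lem:shatter} applies.
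\end{proof}

\end{document}
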